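\documentclass{amsproc}
\usepackage{amssymb}

\title[A Short Proof of Xi's Bound]{A Short Proof of Xi's Bound for\\
Leading Coefficients of Kazhdan-Lusztig Polynomials}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\gsn{\mathfrak S_n}
\def\lrl{\leq_{LR}}
\def\nlrl{\not\leq_{LR}}
\def\elr{\sim_{LR}}
\def\tT{\tilde T}

\begin{document}

\begin{abstract}
In this paper we give a short proof of Xi's theorem that
$\mu(y,w)\le 1$ for permutations $y<w$ with $a(y)<a(w)$. The proof
needs only the first properties of the Kazhdan-Lusztig basis and the
monotonicity of the function $a$. Springer's results on $\mu$, the
Robinson-Schensted rule and the classification of cells are not used.
\end{abstract}

\maketitle

Multiplication in the Kazhdan-Lusztig basis of a Hecke algebra is
governed by the leading coefficients $\mu(y,w)$ of the polynomials
$P_{y,w}$, see [KL]. For the permutation group $\gsn$ these integers
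can exceed 1 (see [MW]), and according to the recent work [GLTV] they
can be exponentially large in $n$. On the other hand, Xi proved in [X]
that $\mu(y,w)\le 1$ if $y<w$ and $a(y)<a(w)$, where $a$ is Lusztig's
function.

Xi's proof, the only one we know, applies left star operations to $y$
and $w$ together, so as to move $w$ into the right cell of the longest
element $w_I$ of a parabolic subgroup. It relies on a theorem of
Springer to compare the descent sets of the two elements along the way,
and on the Robinson-Schensted description of cells to find the
operations.

We keep Xi's idea of moving the pair by star operations, but two
changes make both of these results unnecessary. First, we replace the
hypothesis $a(y)<a(w)$ by its consequence $y\nlrl w$. The comparison of
descent sets then holds by the definition of $\lrl$. Second, we allow
the pair to be inverted. A short extremal argument then takes $w$ to
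some $w_I$ itself, where the bound is evident. The theorem is stated in
1.4 and proved in 3.1. The two facts on star operations that we need,
including the invariance of $\mu$, are proved directly in section 2.

\section{Preliminaries}

Here we fix the notation. Apart from generalities on Coxeter groups,
the only results taken without proof are 1.1 (a)--(c) and 1.2 (a).

\medskip

\noindent{\bf 1.1.} Let $S$ be the set of transpositions $s_i=(i,i+1)$
in $\gsn$, let $l$ be the length function and $\le$ the Bruhat order.
We write a permutation $x$ as the word $x(1)x(2)\cdots x(n)$ and put
$$R(x)=\{s\in S\mid xs<x\}=\{s_i\mid x(i)>x(i+1)\}.$$
For $I\subseteq S$, the longest element of the subgroup $W_I$ generated
by $I$ is denoted by $w_I$. The elements $w_I$ are the words obtained
by cutting $12\cdots n$ into segments and reversing each segment.

The Hecke algebra $H$ of $\gsn$ over $\mathbf Z[v,v^{-1}]$ has a
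standard basis $\{T_x\}$ with $(T_s-q)(T_s+1)=0$ for $s\in S$, where
$q=v^{-2}$. Its Kazhdan-Lusztig basis consists of the elements
$C_z=v^{l(z)}\sum_{x\le z}P_{x,z}(q)T_x$ (written $C'_z$ in [KL]). Here
$P_{z,z}=1$, and for $x<z$ the degree of $P_{x,z}\in\mathbf Z[q]$ is at
most $\frac12(l(z)-l(x)-1)$. For $x<z$ we write both $\mu(x,z)$ and
$\mu(z,x)$ for the coefficient of $q^{(l(z)-l(x)-1)/2}$ in $P_{x,z}$;
it vanishes unless $l(z)-l(x)$ is odd. If $x$ and $z$ are equal or
incomparable, we put $\mu(x,z)=0$. The following facts are in
[KL, \S2].

\medskip

\noindent(a) We have $\mu(x,z)=\mu(x^{-1},z^{-1})$. If $x<z$ and
$l(z)=l(x)+1$, then $\mu(x,z)=1$.

\medskip

\noindent(b) If $x<z$, $\mu(x,z)\ne0$ and $s\in R(z)-R(x)$, then $z=xs$.

\medskip

\noindent(c) For $s\in S$,
$$C_xC_s=\begin{cases}(v+v^{-1})C_x&\text{if }s\in R(x),\\[1mm]
\sum_{z:\,s\in R(z)}\mu(x,z)C_z&\text{if }s\notin R(x).\end{cases}$$
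(This is the usual formula: by (a) and (b), the terms with $z>x$
contribute exactly $C_{xs}$.)

\medskip

\noindent{\bf 1.2.} As in [KL], let $\lrl$ be the smallest preorder on
$\gsn$ such that
$$x\lrl z\ \text{ and }\ x^{-1}\lrl z^{-1}\qquad\text{whenever }\
\mu(x,z)\ne0\ \text{ and }\ R(x)\not\subseteq R(z).$$
It is preserved by inversion. (With this convention the neutral element
is the greatest.) We write $x\elr z$ if $x\lrl z\lrl x$.

The integer $a(z)$ is the highest exponent of $v^{-1}$ occurring in the
coefficient of $C_z$ in any product $C_xC_y$. Its monotonicity was
established by Lusztig in the paper where it was introduced
[L, Theorem 5.4]:

\medskip

\noindent(a) If $x\lrl z$, then $a(x)\ge a(z)$.

\medskip

\noindent{\bf 1.3.} Let $\{s,t\}=\{s_i,s_{i+1}\}$ and put
$D(s,t)=\{x\mid s\in R(x),\ t\notin R(x)\}$. For $x\in D(s,t)$, just
one of $xs$ and $xt$ lies in $D(t,s)$, and we call it $x^*$. The map
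$x\mapsto x^*$ is an involution interchanging $D(s,t)$ and $D(t,s)$,
the (right) star operation of [KL]. Explicitly, if
$\alpha<\beta<\gamma$ are the letters of $x$ in the places $i,i+1,i+2$,
it is the Knuth move
$$\beta\alpha\gamma\leftrightarrow\beta\gamma\alpha\qquad\text{or}\qquad
\gamma\alpha\beta\leftrightarrow\alpha\gamma\beta.$$

\noindent(a) Let $x\in D(s,t)$ and $z\in D(t,s)$. Then $\mu(x,z)=1$ if
$z=x^*$, and $\mu(x,z)=0$ otherwise. In particular, $x\elr x^*$.

\medskip

Indeed, if $\mu(x,z)\ne0$, then 1.1 (b) gives $z=xt$ or $x=zs$, so that
$z=x^*$. By 1.1 (a) we have $\mu(x,x^*)=1$, and neither of $R(x)$,
$R(x^*)$ contains the other.

\medskip

We can now state the result to be proved.

\medskip

\noindent{\bf 1.4. Theorem} (Xi [X]){\bf.} {\it Let $y<w$ be elements of
$\gsn$. If $y\nlrl w$, then $\mu(y,w)\le1$. In particular,
$\mu(y,w)\le1$ whenever $a(y)<a(w)$.}

\medskip

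{\bf Remark.} The second assertion follows from the first by 1.2 (a).
The function $a$ plays no further part, and the proof of the first
assertion uses no positivity property of the Kazhdan-Lusztig basis.

\section{Two properties of star operations}

In this section we show that star operations preserve $\mu$ and that,
together with inversion, they take every permutation to some $w_I$.

\medskip

\noindent{\bf Proposition 2.1.} {\it If $y,w\in D(s,t)$, then
$\mu(y^*,w^*)=\mu(y,w)$.}

\medskip

{\it Proof:} Let $\langle\ ,\ \rangle$ be the
$\mathbf Z[v,v^{-1}]$-bilinear form on $H$ for which the elements
$\tT_x=v^{l(x)}T_x$ are orthonormal. Up to terms of higher order in $v$
we have $C_z=\tT_z+v\sum_{x<z}\mu(x,z)\tT_x$. Hence $\mu(x,z)$ is the
coefficient of $v$ in $\langle C_x,C_z\rangle$ for all $x,z$. Right
multiplication by $C_s$ is self-adjoint, since on each pair
$\tT_x,\tT_{xs}$ with $x<xs$ it has the matrix
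$\left(\begin{smallmatrix}v&1\\1&v^{-1}\end{smallmatrix}\right)$. The
same holds for $C_t$.

Put $u=w^*\in D(t,s)$. As $t\in R(u)$ and $s\in R(y)$,
self-adjointness and 1.1 (c) give
$$\langle C_yC_t,C_u\rangle=(v+v^{-1})\langle C_y,C_u\rangle
=\langle C_y,C_uC_s\rangle.$$
Expanding the two outer terms by 1.1 (c) and taking the coefficient of
$v$, we get
$$\sum_{z:\,t\in R(z)}\mu(y,z)\mu(z,u)=
\sum_{z:\,s\in R(z)}\mu(y,z)\mu(z,u).$$
The terms with both $s$ and $t$ in $R(z)$ cancel. By 1.3 (a), only
$z=y^*$ remains on the left and only $z=u^*=w$ on the right, and the
equality reads $\mu(y^*,u)=\mu(y,w)$. \qed

\medskip

\noindent{\bf Proposition 2.2.} {\it A non-empty subset $X$ of $\gsn$
which is stable under inversion and under all star operations (wherever
they are defined) contains some $w_I$.}

\medskip

{\it Proof:} Let $k(x)$ be the largest $j$ such that the letters
$j,j-1,\dots,1$ occur in $x$ in this order from left to right, not
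necessarily side by side. A star operation interchanges two
neighbouring letters which differ by at least 2, so it preserves
$k(x)$. Let $k$ be the maximum of $k(x)$ on $X$. Among the $x\in X$
with $k(x)=k$, take those in which the letter 1 is as far to the left
as possible, say in place $m$. Call this set $Y$. We claim that

\medskip

\noindent(a) $x(1)>x(2)>\cdots>x(m)=1$ for every $x\in Y$.

\medskip

If not, choose $x\in Y$ and $i<m$ with $x(i)<x(i+1)$ and with $i$ as
large as possible. Since $x(i+1)\ne1$ we have $i+1<m$, and so
$x(i+1)>x(i+2)$. Thus $x^*$ is defined for $\{s_i,s_{i+1}\}$, and
$x^*(i+1)<x^*(i+2)$. Only letters in the first $m$ places have moved,
so $x^*\in Y$ by the minimality of $m$. This is against the choice of
$i$, and (a) follows.

Take $x\in Y$. In $x^{-1}$ the letter $j$ stands in place $x(j)$, so
(a) gives $m\le k(x^{-1})\le k$. But the $k$ letters $k,k-1,\dots,1$
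all lie in the first $m$ places of $x$. Therefore $m=k$, and $x$ begins
with $k,k-1,\dots,1$.

If $k=n$, then $x=w_S$. Otherwise take all words of $X$ with this
beginning, delete it, and subtract $k$ from the remaining letters. The
resulting subset of $\mathfrak S_{n-k}$ is non-empty and stable under
inversion and star operations. By induction on $n$ it contains some
$w_J$, and the corresponding word of $X$ is of the form $w_I$. \qed

\medskip

{\bf Remark.} Both statements are known. Proposition 2.1 is a case of
[KL, Theorem 4.2]. Reading $\mu$ off the bilinear form is the device
behind Springer's formula (see [X, 1.2]), and the comparison of paths
of length two is familiar from Stembridge's polygon rule for $W$-graphs
(see [C]). Proposition 2.2 can also be deduced from the
Robinson-Schensted rule and Knuth's theorem [K], and the moves in the
proof of (a) are those of Schensted insertion.

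\section{Proof of Theorem 1.4}

\noindent{\bf 3.1.} Call a pair $(y,w)$ {\it bad} if
$$y<w,\qquad \mu(y,w)>1,\qquad y\nlrl w.$$
We must show that there are no bad pairs. Let $(y,w)$ be one. By
1.1 (a) and 1.2, the pair $(y^{-1},w^{-1})$ is bad too. Moreover
$l(w)-l(y)$ is odd and different from 1, so it is at least 3.

\medskip

\noindent(a) $R(y)=R(w)$.

\medskip

Indeed, $R(w)\subseteq R(y)$ by 1.1 (b), because $l(w)-l(y)\ge3$. If
the inclusion were strict, we would have $y\lrl w$ by definition.

\medskip

\noindent(b) If a star operation is defined on $w$, then it is defined
on $y$, and $(y^*,w^*)$ is bad.

\medskip

By (a), $y$ and $w$ lie in the same set $D(s,t)$. Proposition 2.1 gives
$\mu(y^*,w^*)=\mu(y,w)>1$. In particular $y^*$ and $w^*$ are comparable
in the Bruhat order, and $y^*<w^*$ since
$l(w^*)-l(y^*)\ge l(w)-l(y)-2>0$. Finally $y^*\nlrl w^*$, because
$y^*\elr y$ and $w^*\elr w$ by 1.3 (a).

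\medskip

So Proposition 2.2 applies to the set of second members of bad pairs,
and there is a bad pair $(x,w_I)$. As $x<w_I$, the element $x$ lies in
$W_I$ and is not its longest element. Hence $xs>x$ for some
$s\in I=R(w_I)$, contrary to (a). This proves the first assertion of
the theorem, and 1.2 (a) gives the second. \qed

\medskip

{\bf Remark.} It is noted in [X] that the bound also holds in type
$\tilde A_{n-1}$. The argument above gives this as well, if Proposition
2.2 is replaced by a theorem of Shi. We may assume $n\ge3$, since for
$n=2$ we have $P_{y,w}=1$ for all $y\le w$. The proofs of 1.3 (a),
Proposition 2.1 and 3.1 (a), (b) are valid in any Coxeter group, for
the star operations attached to pairs $s,t$ with $st$ of order 3. So
the two members of a bad pair have equal right descent sets after every
sequence of right star operations; that is, they have the same
generalized right $\tau$-invariant. In type $\tilde A_{n-1}$ two such
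elements lie in the same left cell [S, Chapter 16], which contradicts
$y\nlrl w$. Finally, 1.2 (a) holds for affine Weyl groups by [L].

\end{document}
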